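\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}

\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\profit}{\mathsf{profit}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Approximation Schemes for Unique Coverage and Red-Blue Cover with Unit Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unique coverage problem asks to select disks from a given collection so that as many points as possible lie in exactly one selected disk. The red-blue cover problem asks to cover all blue points and as few red points as possible. For unit disks, only constant approximation ratios were known for these problems. We give polynomial-time approximation schemes for both, including their weighted versions. The schemes follow from an exact result. Consider an objective that adds up nonnegative disk weights and, for each point, an arbitrary function of the number of disks covering it, counted up to a constant. We show that every such objective can be minimized in polynomial time when the input lies in a square of constant side.
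\end{abstract}

\section{Introduction}

Covering points with disks is a basic task of geometric optimization, and it is the usual model for placing transmitters in a wireless network. In the classical formulation it does no harm to cover a point several times, or to cover points that need no coverage. Two well-studied variants drop these assumptions. \textsc{Unique Coverage}, introduced by Demaine et al.~\cite{DemaineFHS08}, asks for a subfamily of the given sets that maximizes the number of points covered exactly once. \textsc{Red-Blue Cover}, introduced by Carr et al.~\cite{CarrDKM00}, asks to cover all blue points while covering as few red points as possible. Under standard complexity assumptions, neither problem has a constant-factor approximation on general set systems.

Erlebach and van Leeuwen~\cite{ErlebachL08} proved that \textsc{Unique Coverage} is NP-hard for unit disks and gave an $18$-approximation. Ito et al.~\cite{Ito14} lowered the ratio to $4.31$. For \textsc{Red-Blue Cover} with unit disks, Madireddy and Mudgal~\cite{MadireddyM23} obtained a constant ratio. For axis-parallel unit squares, both problems have a polynomial-time approximation scheme (PTAS)~\cite{ChanH15,Ito16}. Whether the same holds for unit disks has, to our knowledge, remained open for both problems. The closest result is the PTAS of Li and Jin~\cite{LiJ15} for covering all points by unit disks of minimum total weight. Their algorithm simplifies the instance by buying a few additional cheap disks. This step is not available here, because one additional disk may spoil most of the uniquely covered points, or cover many red points.

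In this paper, we give a PTAS for each of the two problems. Our starting point is an idea that Golovach et al.~\cite{GolovachHKKSV18} used to enumerate the minimal dominating sets of unit square graphs. They sort the vertices by the fractional parts of their $x$-coordinates and show that, in a region of bounded size, this ordering has bounded maximum induced matching width. Hence the effect of a solution across a cut of the ordering, counted up to a constant, is described by a constant number of representative vertices~\cite{BelmonteV13,BuiXuanTV13}, and dynamic programming applies. The mod-one transformation of Chan and Hu~\cite{ChanH15} uses fractional parts in a similar way. Both arguments need the sides of the squares to be parallel to the axes. To carry the idea over to disks, we let the ordering and the direction of the $x$-axis depend on the solution, and we take representatives from both sides of a cut.

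In Section~\ref{sec:strips} we study instances in which no disk covers a point in the vertical unit strip of its own center. We show that every solution admits an ordering whose cuts have few representatives, and we derive an exact algorithm. In Section~\ref{sec:disks} we turn to arbitrary instances in a square of constant side. Once a constant number of disks of a solution are fixed, all remaining incidences fall into a constant number of independent groups. Within a group, the direction of the incidences and the fractional part of the coordinate along that direction are almost constant. So each group is an instance of the first kind. This yields our main technical result, an exact polynomial-time algorithm for bounded regions (Theorem~\ref{thm:local}). It applies in particular to weighted cover in a bounded region, for which Li and Jin give a $(1+\eps)$-approximation. The shifting technique of Hochbaum and Maass~\cite{HochbaumM85} then gives the two schemes (Theorems~\ref{thm:redblue} and~\ref{thm:unique}).

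Several other ingredients have precedents. Dynamic programming over disks centered outside a strip goes back to Amb\"uhl et al.~\cite{AmbuhlEMN06}, and several strips are swept at once in~\cite{ErlebachM10,ZouWXLDWW11}. Fixing a few disks in every small square and ordering the others consistently is the plan of~\cite{LiJ15}. Our recurrence resembles that of Marx and Pilipczuk~\cite{MarxP22} for Voronoi separators, and it keeps separators small by the halving trick of Robertson and Seymour~\cite{RobertsonS95}.

\section{Definitions and preliminaries}\label{sec:defs}

{\bf Points and disks.}
An instance has a finite set $C$ of \emph{centers} and a finite set $P$ of \emph{points}, all with rational coordinates in the plane. We let $n=|C|+|P|$. A center $c$ \emph{covers} a point $p$ if $|c-p|\leq 1$, and then the pair $cp$ is an \emph{edge}. We write $N(c)$ for the set of points covered by $c$, and $N(p)$ for the set of centers covering $p$. For a positive integer $K$, the instance is \emph{$K$-local} if $C\cup P$ lies in an axis-parallel square of side $K$.

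For nonzero vectors $u$ and $v$, we denote by $\angle(u,v)\in[0,\pi/2]$ the angle between the \emph{lines} that they span. A \emph{half-plane set} is the intersection of $P$ with a half-plane. There are $O(n^2)$ half-plane sets, and they can be listed in polynomial time. The \emph{atoms} of a family $\cH$ of half-plane sets are the classes of points that belong to the same members of $\cH$.

\medskip
\noindent
{\bf Coverage problems.}
Let $k$ be a fixed positive integer. For $D\subseteq C$ and $p\in P$, let $\dep_D(p)=\min(k,|N(p)\cap D|)$. An instance also has weights $w\colon C\to\bQ_{\geq 0}$ and, for each point $p$, a \emph{penalty function} $f_p\colon\{0,\ldots,k\}\to\bQ\cup\{\infty\}$ and a \emph{profit function} $g_p\colon\{0,\ldots,k\}\to\{0,\ldots,M\}$. These functions are arbitrary. We let
\[
\cost(D)=w(D)+\sum_{p\in P}f_p(\dep_D(p)),\qquad \profit(D)=\sum_{p\in P}g_p(\dep_D(p)).
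\]
To \emph{solve} the instance is to find, for every attainable profit $t$, a set of minimum cost among those of profit $t$. For this task, polynomial time means polynomial in the input size and in $M$. Points at the same location can be merged by adding their functions, so we assume that the points have distinct locations.

\begin{lem}\label{lem:combine}
Suppose that $C$ and $P$ are partitioned into sets $C_1,\ldots,C_r$ and $P_1,\ldots,P_r$, with no edge between $C_i$ and $P_j$ for $i\neq j$. If every instance $(C_i,P_i)$ has been solved, then $(C,P)$ can be solved in polynomial time.
\end{lem}

\begin{proof}
Cost and profit are additive over the parts. Add the parts one at a time, and keep a cheapest set for each of the at most $Mn+1$ values of the profit.
\end{proof}

\noindent
{\bf Saturation.}
A set $S\subseteq C$ \emph{saturates} a point $p$ if $|N(p)\cap S|\geq k$. We denote by $\Sat(S)$ the set of such points, and we let $N_S(c)=N(c)\setminus\Sat(S)$. We will use the following observation. If $S\subseteq D$, then deleting from $D$ any centers $c\notin S$ with $N_S(c)=\emptyset$ changes no depth. Therefore it preserves the profit and does not increase the cost.

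\medskip
\noindent
{\bf Strips.}
A \emph{strip system} is a system of Cartesian coordinates $(x,y)$ obtained from the standard one by a rational rotation and translation. Its \emph{strips} are the sets $\{j\leq x<j+1\}$ for $j\in\bZ$. An edge is a \emph{cross edge} if its ends lie in different strips, which are then consecutive. The centers in one strip form a \emph{layer}, and so do the points in one strip. Each layer is ordered by increasing $y$, with ties broken by $x$ and then in a fixed arbitrary way. A \emph{strip instance} is an instance given with a strip system in which every edge is a cross edge.

\section{Optimization for strip instances}\label{sec:strips}

The goal of this section is the following theorem.

\begin{thm}\label{thm:strip}
For all fixed $k$ and $h$, a strip instance that lies in $h$ consecutive strips can be solved in polynomial time.
\end{thm}

In Section~\ref{subsec:order} we construct, for each set of centers, an ordering in which every cut has a small set of representatives. This construction is valid for all instances, and we will need it again in Section~\ref{sec:disks}. In Section~\ref{subsec:tables} we define a dynamic program that tries all possible cuts and representatives, and we prove that it is exact.

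\subsection{Guarded orderings}\label{subsec:order}

Fix a strip system and a set $D\subseteq C$. A set $\Gamma\subseteq D$ \emph{guards} a set $A\subseteq D\cup P$ if the following holds: whenever $cp$ is a cross edge, $c\in D\setminus\Gamma$, and exactly one of $c$ and $p$ lies in $A$, the point $p$ is saturated by $\Gamma$.

\begin{lem}\label{lem:order}
Suppose that the instance lies in $h$ consecutive strips, and let $D\subseteq C$. Then $D\cup P$ has a linear ordering that agrees with the order of every layer and in which every prefix is guarded by a set of at most $8kh$ centers.
\end{lem}

\begin{proof}
We first treat two layers. Let $c_1,\ldots,c_m$ be the centers of $D$ in one strip, and let $p_1,\ldots,p_r$ be the points in an adjacent strip, both in layer order. We merge the two sequences so that, as far as the edges between them are concerned, $4k$ centers guard each prefix. If $m\leq 2k$ or $r=0$, any merge will do, so assume otherwise. By symmetry, assume that the points lie in the strip to the right.

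Let $V$ be the set of all vectors $p_i-c_j$. Each $v=(v_x,v_y)\in V$ has $v_x>0$. Define
\[
\varphi(t)=\min_{v\in V}\frac{|v|-t\,v_y}{v_x},\qquad \lambda_j(t)=x(c_j)+\varphi\bigl(t-y(c_j)\bigr).
\]
A vector $z\in V$ satisfies $z_x\leq\varphi(z_y)$ if and only if $\langle z,v\rangle\leq|v|$ for all $v\in V$. This holds if $|z|\leq1$, and it fails for $v=z$ if $|z|>1$. Hence $c_j$ covers $p_i$ if and only if $x(p_i)\leq\lambda_j(y(p_i))$. Since $\varphi$ is concave, the function $\lambda_{j'}-\lambda_j$ is nondecreasing whenever $j<j'$.

For each $i$, let $\Gamma_i$ consist of $2k$ centers $c_j$ with the largest values $\lambda_j(y(p_i))$. Let $\mu(i)$ be the $k$-th smallest index of a member of $\Gamma_i$. Every $c_j\notin\Gamma_i$ has the following two properties.
\begin{enumerate}[label=(\alph*)]
\item If $j\leq\mu(i)$ and $c_j$ covers $p_{i'}$ with $i'\geq i$, then $\Gamma_i$ saturates $p_{i'}$.
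\item If $j>\mu(i)$ and $c_j$ covers $p_{i'}$ with $i'\leq i$, then $\Gamma_i$ saturates $p_{i'}$.
\end{enumerate}
Indeed, in case (a) each of the last $k$ members $c_{j'}$ of $\Gamma_i$ has $j'>j$ and $\lambda_{j'}\geq\lambda_j$ at $y(p_i)$. The same inequality then holds at $y(p_{i'})$, so $c_{j'}$ covers $p_{i'}$. Case (b) follows in the same way from the first $k$ members.

Let $\nu(i)=\max_{i'\leq i}\mu(i')$. Insert each $p_i$ after $c_{\nu(i)}$ and before the next center, keeping the points in order. Consider a prefix that consists of $c_1,\ldots,c_j$ and $p_1,\ldots,p_i$. If $i\geq1$, then $j\geq\mu(i)$, so by (b) the set $\Gamma_i$ takes care of the edges from centers outside the prefix to points inside it. If $i<r$, then $j\leq\nu(i+1)=\mu(i^*)$ for some $i^*\leq i+1$. By (a), the set $\Gamma_{i^*}$ takes care of the edges from centers inside the prefix to points outside it. Thus $4k$ centers suffice.

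Now join each layer of centers to the layers of points in the two adjacent strips. This gives a disjoint union of paths with at most $2h$ joined pairs in total. Traverse each path, and insert each new layer into the ordering built so far according to its merge with the preceding layer. The final ordering agrees with all the merges. Each of its prefixes induces a prefix of every merge, and every cross edge with its center in $D$ belongs to a joined pair. So the union of the corresponding sets of at most $4k$ centers guards the prefix.
\end{proof}

\subsection{Constructing the tables}\label{subsec:tables}

Throughout this section we fix a strip instance in $h$ consecutive strips, and we let $\gamma=8kh$. The algorithm cannot compute the ordering of Lemma~\ref{lem:order}, since it depends on the solution. However, every prefix meets each layer in an initial interval, and this leaves only polynomially many possibilities.

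\paragraph{The states.}
A \emph{box} is a subset of $P$ that meets each layer in a possibly empty interval. A \emph{state} is a pair $(X,S)$, where $X$ is a box, $S\subseteq C$ and $|S|\leq3\gamma+1$. There are $n^{O(kh)}$ states. A state $(X',S')$ is \emph{smaller} than $(X,S)$ if $(|X'|,|S'|)$ is lexicographically smaller than $(|X|,|S|)$.

A center $c$ is \emph{free} for $(X,S)$ if $c\notin S$ and $\emptyset\neq N_S(c)\subseteq X$. A \emph{partial solution} of $(X,S)$ is a set $E$ of free centers. Its cost is $w(E)+\sum_{p\in X}f_p(\dep_{S\cup E}(p))$, and its profit is $\sum_{p\in X}g_p(\dep_{S\cup E}(p))$.

\paragraph{The splits.}
Two states $(X_1,S_1)$ and $(X_2,S_2)$ form a \emph{split} of $(X,S)$ if, with $S'=S_1\cup S_2$ and $T=S'\setminus S$,
\begin{enumerate}[label=(S\arabic*),leftmargin=1.2cm]
\item $X$ is the disjoint union of $X_1$ and $X_2$,
\item $S\subseteq S'$ and every center of $T$ is free for $(X,S)$, and
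\item for $i\in\{1,2\}$, every $p\in X_i\setminus\Sat(S_i)$ satisfies $N(p)\cap S'\subseteq S_i$.
\end{enumerate}
The next lemma shows that the two sides of a split are independent.

\begin{lem}\label{lem:sound}
For a split as above, let $E_i$ be a partial solution of $(X_i,S_i)$ for $i\in\{1,2\}$. Then $E=T\cup E_1\cup E_2$ is a partial solution of $(X,S)$. Its cost is $w(T)$ plus the costs of $E_1$ and $E_2$, and its profit is the sum of their profits.
\end{lem}

\begin{proof}
Let $c\in E_i$, and choose $p\in N_{S_i}(c)\subseteq X_i$. By (S3), $c\notin S'$ and $p\notin\Sat(S')$. In particular $N_S(c)\neq\emptyset$. Now let $q\in N(c)\setminus X$, so that $q\in\Sat(S_i)$. If some center of $T$ covers $q$, then $q\in\Sat(S)$ by (S2). Otherwise all centers of $S_i$ covering $q$ lie in $S$, and again $q\in\Sat(S)$. Hence $c$ is free for $(X,S)$, and $E$ is a partial solution.

Let $p\in X_1\setminus\Sat(S_1)$. By (S3), $p\notin\Sat(S_2)$. As $p\notin X_2$, no center of $E_2$ covers $p$. Together with (S3), this gives $N(p)\cap(S\cup E)=N(p)\cap(S_1\cup E_1)$. Every center of $E_1$ covers such a point, so $E_1\cap E_2=\emptyset$. The remaining points of $X_1$ have depth $k$ with respect to both $S\cup E$ and $S_1\cup E_1$. The same arguments apply to $X_2$. Since $T$, $E_1$ and $E_2$ are pairwise disjoint, the formulas follow.
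\end{proof}

\paragraph{The tables.}
We process the states from the smallest to the largest and generate partial solutions for each of them. If $|X|\leq1$, then for each $j\in\{0,\ldots,k\}$ we generate a set of $j$ lightest free centers, provided that there are that many. If $|X|\geq2$, then for every split into two smaller states and every pair $E_1,E_2$ from their tables we generate $T\cup E_1\cup E_2$. The \emph{table} of the state keeps a cheapest generated partial solution for each profit. All tables are computed in polynomial time, and by Lemma~\ref{lem:sound} they contain only partial solutions.

\begin{lem}\label{lem:complete}
For every partial solution $E$ of a state $(X,S)$, the table of $(X,S)$ contains a partial solution with the same profit and no larger cost.
\end{lem}

\begin{proof}
We use induction on the order of the states. If $|X|\leq1$, then every free center covers the point of $X$, and the $\min(k,|E|)$ lightest free centers are as required.

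Let $|X|\geq2$, and apply Lemma~\ref{lem:order} to $D=S\cup E$ and the whole set $P$. If $|S|\leq2\gamma+1$, choose a prefix $A_1$ that contains some but not all points of $X$. Otherwise, choose a prefix $A_1$ that contains exactly $\lfloor|S|/2\rfloor$ centers of $S$. Let $A_2=(D\cup P)\setminus A_1$, and let $\Gamma\subseteq D$ guard $A_1$, with $|\Gamma|\leq\gamma$. Put
\[
X_i=X\cap A_i,\qquad S_i=\Gamma\cup(S\cap A_i).
\]
Both sets $X_i$ are boxes. In the first case $|X_i|<|X|$ and $|S_i|\leq3\gamma+1$. In the second case $|S_i|\leq\gamma+\lceil|S|/2\rceil<|S|$. So both pairs $(X_i,S_i)$ are states smaller than $(X,S)$.

All edges are cross edges. Therefore
\begin{equation}\label{eq:guard}
N(p)\cap D\subseteq\Gamma\cup A_i\qquad\text{for every point }p\in A_i\setminus\Sat(\Gamma).
\end{equation}
This implies (S3). Condition (S1) is clear, and (S2) holds because $T=\Gamma\setminus S\subseteq E$. Thus we have a split.

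Let $E_i=\{c\in(E\cap A_i)\setminus\Gamma\mid N_{S_i}(c)\neq\emptyset\}$. We claim that $E_i$ is a partial solution of $(X_i,S_i)$. Take $c\in E_i$ and $p\in N_{S_i}(c)$. Then $p\notin\Sat(\Gamma)$, so $p\in A_i$ because $\Gamma$ guards $A_1$. By~\eqref{eq:guard}, $N(p)\cap S\subseteq S_i$, and hence $p\notin\Sat(S)$. Since $c$ is free for $(X,S)$, we get $p\in X\cap A_i=X_i$, which proves the claim.

The centers of $E$ outside $T\cup E_1\cup E_2$ cover only points saturated by $S_1\cup S_2=S\cup T$. So $T\cup E_1\cup E_2$ has the same profit as $E$ and no larger cost. By induction, we can replace $E_1$ and $E_2$ with entries of the tables that have the same profits and no larger costs. Lemma~\ref{lem:sound} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
The free centers of the state $(P,\emptyset)$ are those that cover at least one point, and the other centers are never needed. By Lemma~\ref{lem:complete}, the table of this state solves the instance.
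\end{proof}

\section{Coverage problems for unit disks}\label{sec:disks}

We now drop the assumption that all edges are cross edges. In Section~\ref{subsec:structure} we show that, in a $K$-local instance, every solution splits into boundedly many strip instances once boundedly many of its centers are fixed. In Section~\ref{subsec:local} we combine this with Theorem~\ref{thm:strip} to solve $K$-local instances exactly. The approximation schemes are derived in Section~\ref{subsec:shift}.

\subsection{Local structure of unit disk instances}\label{subsec:structure}

Fix $k$ and $K$, and assume that the instance lies in $[0,K]^2$. Let $\delta=(200K)^{-2}$ and $h=2K+2$. In any strip system, the instance lies in $h$ consecutive strips.

Cover $[0,K]^2$ by a grid of half-open squares of side $\delta/2$, called \emph{tiles}. There are $O(K^6)$ tiles. Every point of a tile is at distance less than $\delta/2$ from its midpoint. Two tiles $a$ and $b$ are \emph{distant} if their midpoints are more than $1-2\delta$ apart. We then denote by $u_{ab}$ the unit vector directed from the midpoint of $a$ to that of $b$. Every vector from a point of $a$ to a point of $b$ makes an angle of at most $\arcsin(\delta/(1-2\delta))\leq2\delta$ with $u_{ab}$.

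We say that a vector $z$ \emph{follows} a unit vector $u$ if $z=0$ or the angle between the vectors $z$ and $u$ is at most $\pi/2-2\delta$.

\begin{lem}\label{lem:cone}
Let $a$ and $b$ be distant tiles.
\begin{enumerate}[label=(\roman*)]
\item If $p,q\in b$ and $q-p$ follows $u_{ab}$, then every center in $a$ that covers $q$ also covers $p$.
\item If $c,c'\in a$ and $c'-c$ follows $u_{ab}$, then $c'$ covers every point in $b$ that $c$ covers.
\item If $u,u'$ are unit vectors with $\angle(u,u')>4\delta$, then every $z$ with $\langle z,u+u'\rangle\geq0$ follows $u$ or $u'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $c\in a$ and $m=(p+q)/2\in b$. Then $|q-c|^2-|p-c|^2=2\langle q-p,m-c\rangle\geq0$. For (ii), let $p\in b$ and $m=(c+c')/2\in a$. Then $|p-c|^2-|p-c'|^2=2\langle c'-c,p-m\rangle\geq0$.

For (iii), let $z\neq0$ make angles $\alpha$ and $\alpha'$ with $u$ and $u'$. From $\cos\alpha+\cos\alpha'\geq0$ we get $\alpha+\alpha'\leq\pi$. If both angles exceed $\pi/2-2\delta$, then both are within $2\delta$ of $\pi/2$. So the lines spanned by $u$ and $u'$ are within $2\delta$ of the line perpendicular to $z$. This contradicts $\angle(u,u')>4\delta$.
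\end{proof}

For the rest of Section~\ref{subsec:structure}, fix a set $D\subseteq C$. We construct a set $S\subseteq D$ and a family $\cH$ of half-plane sets. An edge $cp$ is \emph{residual} if $c\in D\setminus S$ and $p\notin\Sat(S)$. Two residual edges $cp$ and $c'p'$ are \emph{neighbors} if $c=c'$, or if $p$ and $p'$ lie in the same atom of $\cH$. Our first aim is to make neighbors almost parallel.

\begin{lem}\label{lem:parallel}
There are a set $S\subseteq D$ of size $O(kK^{18})$ and a family $\cH$ of size $O(K^{18})$ with the following properties, which are preserved when $S$ and $\cH$ are enlarged.
\begin{enumerate}[label=(P\arabic*),leftmargin=1.2cm]
\item $|p-c|>1-\delta$ for all $c\in D\setminus S$ and $p\in P\setminus\Sat(S)$.
\item Every atom lies in one tile.
\item If $cp$ and $c'p'$ are neighbors, then $\angle(p-c,p'-c')\leq8\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
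Enlarging $S$ only removes residual edges, and enlarging $\cH$ only refines the atoms. So the properties are preserved, and we may establish them in steps.

\emph{Step 1.} From each tile put $k$ centers of $D$ in $S$, or all of them if there are fewer. If $c\in D\setminus S$ and $|p-c|\leq1-\delta$, then the $k$ centers taken from the tile of $c$ cover $p$. This proves (P1). It follows that the ends of a residual edge lie in distant tiles. To obtain (P2), put in $\cH$ the half-plane sets defined by the lines of the grid.

\emph{Step 2.} Let $b$ and $b'$ be distant from a tile $a$, and suppose that $u=u_{ab}$ and $u'=u_{ab'}$ satisfy $\angle(u,u')>4\delta$. Add to $S$ a set of $2k$ centers $c'\in D\cap a$ with the largest values $\langle c',u+u'\rangle$, or all of $D\cap a$ if there are fewer. Let $c\in(D\cap a)\setminus S$. By Lemma~\ref{lem:cone}(iii), for each of the $2k$ centers $c'$ the vector $c'-c$ follows $u$ or $u'$. At least $k$ of these vectors follow the same one, say $u$. By Lemma~\ref{lem:cone}(ii), $N(c)\cap b\subseteq\Sat(S)$. Hence no center in $a$ has residual edges to both $b$ and $b'$.

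\emph{Step 3.} Let $a$ and $a'$ be distant from a tile $b$, and suppose that $u=u_{ab}$ and $u'=u_{a'b}$ satisfy $\angle(u,u')>4\delta$. Call a point of $P\cap b$ \emph{eligible} if it is covered by a center of $(D\cap a)\setminus S$ and by a center of $(D\cap a')\setminus S$. Repeat the following $k$ times, or until no point is eligible: choose an eligible point $q$ that maximizes $\langle q,u+u'\rangle$, and add two such centers covering $q$ to $S$.

A point $p$ that is still eligible at the end was eligible in all $k$ rounds. In each round $q-p$ follows $u$ or $u'$ by Lemma~\ref{lem:cone}(iii), so one of the two new centers covers $p$ by Lemma~\ref{lem:cone}(i). Thus $p\in\Sat(S)$. Therefore the set $Q$ of points in $b$ with a residual edge to $a$ is disjoint from the set $Q'$ of points in $b$ with a residual edge to $a'$.

We claim that $\langle q-p,u-u'\rangle>0$ for all $p\in Q$ and $q\in Q'$. Otherwise, Lemma~\ref{lem:cone}(iii) applied to $u$ and $-u'$ shows that $p-q$ follows $u$ or $q-p$ follows $u'$. By Lemma~\ref{lem:cone}(i), we get $q\in Q$ in the first case and $p\in Q'$ in the second, a contradiction. So some half-plane set contains $Q$ and misses $Q'$. Add it to $\cH$.

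We perform Steps 2 and 3 for all of the $O(K^{18})$ triples of tiles to which they apply. After that, if two neighbors have their ends in the pairs of tiles $(a,b)$ and $(a',b')$, then $\angle(u_{ab},u_{a'b'})\leq4\delta$. Each of the two edges deviates by at most $2\delta$ from the corresponding vector, and (P3) follows.
\end{proof}

The direction may still drift along a long sequence of neighbors. We stop this drift by cutting the orderings of Lemma~\ref{lem:order} at boundedly many places. For every ordered pair $(a,b)$ of distant tiles, fix a strip system $\chi_{ab}$ whose $x$-axis is within angle $\delta$ of $u_{ab}$ and in which the midpoint of $b$ has $x=1/2$. Such a system exists because rational unit vectors are dense in the unit circle. These $O(K^{12})$ systems depend only on $K$.

\begin{lem}\label{lem:segments}
One can add $O(kK^{17})$ centers of $D$ to $S$ and $O(K^{17})$ sets to $\cH$ so that, for each system $\chi_{ab}$, the set $D\cup P$ has a partition into \emph{segments} with the following properties.
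\begin{enumerate}[label=(Q\arabic*),leftmargin=1.2cm]
\item The two ends of a residual cross edge lie in the same segment.
\item Every atom lies in one segment.
\item If two elements lie in the same layer and in the same segment, then their $y$-coordinates differ by less than $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a system, and take the ordering of $D\cup P$ given by Lemma~\ref{lem:order}. For each layer and each integer $i$ such that the line $y=i\delta$ meets $[0,K]^2$, choose a prefix that contains exactly those elements of $D\cup P$ in this layer that have $y<i\delta$. We choose $O(K^4)$ prefixes in this way. The segments are the intervals into which they cut the ordering, so (Q3) holds.

For each chosen prefix, add to $S$ a set of at most $8kh$ centers that guards it. This gives (Q1). A prefix meets each layer of points in an initial interval. As the layer is ordered lexicographically by $(y,x)$, this interval is the intersection of the layer with a half-plane set. Add these half-plane sets to $\cH$, together with those defined by the boundaries of the strips. This gives (Q2). Summing over all systems yields the stated bounds.
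\end{proof}

From now on, $S$ and $\cH$ are as in Lemma~\ref{lem:segments}. A \emph{component} is a class of the transitive closure of the neighbor relation on the residual edges.

\begin{lem}\label{lem:component}
For every component there is a system $\chi_{ab}$ in which all its edges are cross edges.
\end{lem}

\begin{proof}
Choose an edge $e_0$ of the component. Let its center lie in the tile $a$ and its point in the tile $b$. We work in the system $\chi_{ab}$. For a residual edge $e=cp$, let
\[
\tau(e)=|y(p)-y(c)|,\qquad \beta(e)=\min_{j\in\bZ}\bigl|x(p)-j-\tfrac12\bigr|.
\]
Thus $\beta(e)$ is the distance from the fractional part of $x(p)$ to $1/2$. Call $e$ \emph{flat} if $\tau(e)\leq\sqrt\delta$, and \emph{safe} if it is flat and $\beta(e)\leq1/4$. By the choice of the system, $\tau(e_0)\leq3\delta$ and $\beta(e_0)\leq\delta$, so $e_0$ is safe. By (P1), a flat edge satisfies $(x(p)-x(c))^2>(1-\delta)^2-\delta$, and hence
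\begin{equation}\label{eq:flat}
1-3\delta\leq|x(p)-x(c)|\leq1.
\end{equation}
In particular, every safe edge is a cross edge, and by (Q1) it lies in one segment. It suffices to show that all edges of the component are safe.

Let $e$ and $e'$ be neighbors. Their lengths differ by less than $\delta$, so (P3) gives $|\tau(e)-\tau(e')|\leq9\delta$. If both are flat, then also $|\beta(e)-\beta(e')|\leq6\delta$. This follows from~\eqref{eq:flat} if they share their center, and from (P2) if their points lie in the same atom.

Call two safe edges $e=cp$ and $e'=c'p'$ \emph{twins} if they lie in the same segment, $c$ and $c'$ lie in the same strip, and $p$ and $p'$ lie in the same strip. We show that twins satisfy the same two bounds. By (Q3), $|\tau(e)-\tau(e')|\leq2\delta$ and $|y(p')-y(c)|\leq\delta+\sqrt\delta\leq2\sqrt\delta$. Assume by symmetry that the points lie to the right of the centers. Property (P1), applied to $c$ and $p'$, gives $(x(p')-x(c))^2>(1-\delta)^2-4\delta$. Therefore
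\[
x(p')-x(c)>1-6\delta\geq x(p)-x(c)-6\delta.
\]
Exchanging the two edges, we get $|x(p)-x(p')|\leq6\delta$, and so $|\beta(e)-\beta(e')|\leq6\delta$.

Suppose now that the component has an edge that is not safe. Take a shortest sequence $e_0,e_1,\ldots,e_r$ of residual edges in which consecutive edges are neighbors or twins and $e_r$ is not safe. The edges $e_0,\ldots,e_{r-1}$ are safe, and by (Q1) and (Q2) they all lie in one segment. The safe edges of a segment form at most $2h$ classes of twins. A shortest sequence uses at most two edges of each class, so $r\leq4h\leq16K$. Hence
\[
\tau(e_r)\leq3\delta+9\delta\cdot16K\leq200K\delta=\sqrt\delta.
\]
Thus all edges of the sequence are flat, and $\beta(e_r)\leq\delta+6\delta\cdot16K<1/4$. So $e_r$ is safe, a contradiction.
\end{proof}

\subsection{Exact optimization in a bounded region}\label{subsec:local}

\begin{thm}\label{thm:local}
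For all fixed $k$ and $K$, every $K$-local instance can be solved in polynomial time. The degree of the polynomial is $O(kK^{18})$.
\end{thm}

\begin{proof}
Translate the instance into $[0,K]^2$. A \emph{guess} consists of
\begin{itemize}
\item a set $S\subseteq C$ and a family $\cH$ of half-plane sets, within the size bounds of Lemmas~\ref{lem:parallel} and~\ref{lem:segments},
\item a partition of $P$ into \emph{groups}, each of which is a union of atoms of $\cH$, and
\item one of the systems $\chi_{ab}$ for each group.
\end{itemize}
For fixed $k$ and $K$ the number of atoms is bounded by a constant, so there are $n^{O(kK^{18})}$ guesses.

Consider a guess and one of its groups $X$. Let $C_X$ be the set of centers $c\notin S$ such that $\emptyset\neq N_S(c)\subseteq X$ and all edges from $c$ to $N_S(c)$ are cross edges in the system of $X$. Give each $p\in X\setminus\Sat(S)$ the penalty function $j\mapsto f_p(\min(k,j+|N(p)\cap S|))$, and shift its profit function in the same way. Then $(C_X,X\setminus\Sat(S))$ is a strip instance, and we solve it by Theorem~\ref{thm:strip}.

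The sets $C_X$ are pairwise disjoint, and a center of $C_X$ covers no point of another group outside $\Sat(S)$. The points of $\Sat(S)$ have depth $k$ with respect to every superset of $S$. Using Lemma~\ref{lem:combine}, we therefore find, for every profit, a cheapest set $D'$ with $S\subseteq D'\subseteq S\cup\bigcup_XC_X$. We return, for every profit, the cheapest set found over all guesses.

To prove correctness, let $D\subseteq C$, and take $S$ and $\cH$ from Section~\ref{subsec:structure}. For each component, form a group from the atoms that contain a point of one of its edges, and give it the system of Lemma~\ref{lem:component}. These groups are disjoint, because residual edges that meet the same atom are neighbors. The remaining atoms form one more group, with any of the systems. The residual edges of a center all lie in one component. So, for this guess, every $c\in D\setminus S$ with $N_S(c)\neq\emptyset$ belongs to some $C_X$. Deleting the other centers of $D\setminus S$ preserves the profit and does not increase the cost. Hence the algorithm finds a set with the profit of $D$ and no larger cost.
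\end{proof}

Taking $k=1$, $f_p(0)=\infty$ and $f_p(1)=0$ gives the first of the next two corollaries.

\begin{cor}
For every fixed $K$, a minimum-weight cover by unit disks can be found in polynomial time for $K$-local instances.
\end{cor}

The second concerns the domination problems studied in~\cite{BuiXuanTV13,GolovachHKKSV18}. A set $D$ of vertices of a graph is \emph{$(\sigma,\rho)$-dominating} if the number of neighbors that a vertex $v$ has in $D$ belongs to $\sigma$ when $v\in D$, and to $\rho$ when $v\notin D$. In a \emph{unit disk graph}, the vertices are points of the plane, and two of them are adjacent if their distance is at most $1$.

\begin{cor}
Let $\sigma$ and $\rho$ be finite or co-finite sets of nonnegative integers. For unit disk graphs of bounded diameter, given with rational coordinates and nonnegative weights, a minimum-weight $(\sigma,\rho)$-dominating set can be found in polynomial time if one exists.
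\end{cor}

\begin{proof}
Choose $k\geq1$ so that each of $\sigma$ and $\rho$ contains all or none of the integers that are at least $k$. Partition the vertices by a grid of side $1/2$ into a bounded number of cliques. For each clique, guess its intersection with the solution if this has at most $k$ vertices. Otherwise, guess $k+1$ of these vertices and call the clique \emph{full}. Every vertex of a full clique has at least $k$ neighbors in the solution. So if $\sigma$ is finite we discard guesses with a full clique, and if $\rho$ is finite we put all vertices of the full cliques in the solution. The conditions at the vertices of full cliques then hold automatically.

Let the undecided vertices be the centers, and let the vertices outside the full cliques be the points. For each point we know whether it is in the solution and how many neighbors it has among the vertices already chosen. Its condition is thus a penalty function with values $0$ and $\infty$, and Theorem~\ref{thm:local} applies.
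\end{proof}

\subsection{Approximation by shifting}\label{subsec:shift}

We now consider instances of arbitrary extent, and we fix $\eps\in(0,1)$. In the weighted version of \textsc{Red-Blue Cover}, every blue point has a demand in $\{1,\ldots,k\}$, and every red point and every center has a nonnegative weight. A set $D\subseteq C$ is feasible if it covers each blue point at least as many times as its demand. Its cost is the total weight of $D$ and of the red points that it covers. The original problem has $k=1$, centers of weight $0$ and red points of weight $1$.

\begin{thm}\label{thm:redblue}
For every fixed $k$, weighted \textsc{Red-Blue Cover} with unit disks has a PTAS.
\end{thm}

\begin{proof}
Assume that $C$ is feasible, and let $D^*$ be an optimal solution, of cost $\OPT$. Let $L=\lceil6/\eps\rceil$. For each $s\in\{0,\ldots,L-1\}$, consider the grid of half-open squares of side $5L$ that has a corner at $(5s,5s)$.

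For each square that contains a blue point, form an instance from its blue points, the centers that cover one of them, and the red points covered by these centers. This instance is $(5L+4)$-local. Demands are expressed by infinite penalties, and a red point has its weight as the penalty for every positive depth. We find an optimal solution by Theorem~\ref{thm:local}. The union of these solutions is feasible, and its cost is at most the sum of their costs. We return the cheapest union over all $s$.

The restriction of $D^*$ to the instance of a square is feasible. It pays only for centers and red points that $D^*$ pays for and that lie within distance $2$ of the square. Each of these is within distance $2$ of a grid line for at most two values of $s$, and is then paid for at most four times. For the other values of $s$ it is paid for at most once. So for some $s$ the total cost is at most $(1+6/L)\OPT\leq(1+\eps)\OPT$.
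\end{proof}

We state the result for \textsc{Unique Coverage} with general profits and a budget. The original problem has $k=2$, $g_p(1)=1$, $g_p(0)=g_p(2)=0$ and $w=0$.

\begin{thm}\label{thm:unique}
For every fixed $k$, the following problem has a PTAS: given centers with nonnegative weights, a budget $B\geq0$, and points with functions $g_p\colon\{0,\ldots,k\}\to\bQ_{\geq0}$, maximize $\sum_pg_p(\dep_D(p))$ over all $D\subseteq C$ with $w(D)\leq B$. In particular, \textsc{Unique Coverage} with unit disks has a PTAS.
\end{thm}

\begin{proof}
Let $D^*$ be an optimal solution, and assume that its value $\OPT$ is positive. Guess the largest term $G$ of the sum for $D^*$ among the at most $(k+1)n$ values $g_p(j)$. Then $0<G\leq\OPT$. Let $\theta=\eps G/(2n)$, and define rounded profits $g'_p(j)=\lfloor\min(g_p(j),G)/\theta\rfloor$. They are integers between $0$ and $2n/\eps$, and $\theta g'_p\leq g_p$. The rounded profit of $D^*$ is at least $(1-\eps/2)\OPT/\theta$.

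Let $L=\lceil4/\eps\rceil$. For each $s\in\{0,\ldots,L-1\}$, discard the points $p$ for which $\lfloor x(p)/2\rfloor$ or $\lfloor y(p)/2\rfloor$ is congruent to $s$ modulo $L$. The remaining points lie in squares of side $2L-2$, and points in different squares are more than $2$ apart. Hence no center covers remaining points in two squares. The points of one square, together with the centers that cover one of them, form a $2L$-local instance.

We solve these instances by Theorem~\ref{thm:local}, with profits $g'_p$ and no penalties, and we combine them by Lemma~\ref{lem:combine}. This gives a set of weight at most $B$ that maximizes the rounded profit of the remaining points. We return the best such set over all $G$ and $s$.

Each point is discarded for at most two values of $s$. So for some $s$, the discarded points carry at most a fraction $2/L\leq\eps/2$ of the rounded profit of $D^*$. In our solution the discarded points contribute a nonnegative amount. Its value is therefore at least $(1-\eps/2)^2\,\OPT\geq(1-\eps)\OPT$.
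\end{proof}

\end{document}
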